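\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Oriented colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994, Raspaud and Sopena proved that every oriented planar graph has an oriented coloring with $80$ colors, and lowering this number has been an open problem since then. We prove that $56$ colors suffice. The proof resembles, on planar duals, the method of balanced two-coordinate flows, which was developed for signed graphs by DeVos, Li, Lu, Luo, Zhang and Zhang. We also show that antisymmetric flows on planar digraphs can be taken in a group of order $64$, and that signed planar graphs have chromatic number at most $16$. The earlier bounds were $672$ and $40$.
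\end{abstract}

\section{Introduction}
\label{se:intro}

All graphs are finite. An \emph{oriented graph} is an orientation of a simple graph, and an \emph{oriented $k$-coloring} is a homomorphism to an oriented graph on $k$ vertices. Standard terminology is as in \cite{BM}.

In 1994, Raspaud and Sopena \cite{RS} deduced from Borodin's acyclic $5$-color theorem \cite{Borodin} that every oriented planar graph has an oriented $80$-coloring. Marshall \cite{Marshall} proved that $18$ colors are sometimes necessary. It is a long-standing problem to improve the upper bound (see the survey \cite{Sopena}), and to our knowledge smaller bounds were known only for subclasses. For example, Ochem and Pinlou \cite{OP} obtained $40$ for triangle-free planar graphs. Our main result answers this problem.

\begin{theorem}
\label{th:56}
Every oriented planar graph has an oriented $56$-coloring. If it is triangle-free, then it has an oriented $32$-coloring.
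\end{theorem}

The least number of colors that suffices for all planar graphs thus lies between $18$ and $56$. We do not determine it.

Theorem~\ref{th:56} is a consequence of a more precise statement. To \emph{push} a vertex is to reverse all the arcs incident with it.

\begin{theorem}
\label{th:28}
There is an oriented graph $D$ on $28$ vertices such that every oriented planar graph has a homomorphism to $D$ after some of its vertices are pushed. For triangle-free planar graphs, the same holds for an oriented graph $D'$ on $16$ vertices.
\end{theorem}

So the pushable chromatic number of planar graphs is at most $28$. The earlier bound was $40$; see \cite{Sen}.

Our argument resembles the proof by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ} that flow-admissible signed graphs have nowhere-zero $11$-flows. They first find a nowhere-zero $\Z_2\times\Z_3$-flow which is \emph{balanced}, a parity condition on the signs in the support of the $\Z_2$-coordinate. They then convert the modulo flows into integer flows and recombine them, with enough control on the values to do better than the product of the two separate bounds. In the plane, flows are dual to colorings, and the following theorem is an analogue of their balanced flow theorem.

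\begin{theorem}
\label{th:balanced}
Every oriented planar graph has a balanced $\Z_2\times\Z_2^2$-coloring $(p,c)$ such that each of the two color classes of $p$ induces a triangle-forest.
\end{theorem}

A \emph{triangle-forest} is a simple graph whose only circuits are triangles. Balanced colorings are defined in Section~\ref{se:def}. Informally, $c$ has two tasks. Up to pushing, it records the direction of every edge joining the two classes of $p$, and it is also a proper coloring inside each class. The second task is where colors are saved. The edges between the classes require $16$ colors in our construction, and an oriented triangle-forest may require five, so an independent treatment of the two would not get below $80$. Once the proper coloring $c$ is available, the factor $5$ drops to $7/2$.

The proof of Theorem~\ref{th:balanced} uses two known results. One is Thomassen's partition of a planar graph into two triangle-forests \cite{Thomassen}. The other is the theorem on packing $T$-joins in planar graphs \cite{Guenin,DKK}, in the form for signed graphs due to Naserasr, Rollov\'a and Sopena \cite{NRS13}. The latter depends on the Four Color Theorem.

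We obtain two further results. A flow on a digraph is \emph{antisymmetric} if no edge has a value opposite to the value of an edge, itself included. These flows were introduced by Ne\v{s}et\v{r}il and Raspaud \cite{NR}. For planar digraphs, \v{S}\'amal \cite{Samal} showed that a group of order $672$ is enough whenever such a flow exists.

\begin{theorem}
\label{th:asf}
Every planar digraph with no cut-edge and no directed $2$-edge-cut has an antisymmetric $\Z_4^3$-flow.
\end{theorem}

Alon and Marshall \cite{AM} proved that every simple signed planar graph has a sign-preserving homomorphism to a simple signed graph on $80$ vertices. When switching is allowed, the best bound known to us is $40$; see \cite{OPS}.

\begin{theorem}
\label{th:signed}
Every simple signed planar graph has a sign-preserving homomorphism to a fixed simple signed graph on $32$ vertices. After a suitable switching, it has one to a fixed simple signed graph on $16$ vertices.
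\end{theorem}

Section~\ref{se:def} contains the definitions. In Section~\ref{se:convert} we state the results that convert a proper $\Z_2^2$-coloring of a triangle-forest into an oriented coloring. Theorems~\ref{th:56}, \ref{th:28} and~\ref{th:asf} are derived in Section~\ref{se:main}. The conversion results are proved in Section~\ref{se:proof-convert}, Theorem~\ref{th:balanced} in Section~\ref{se:proof-balanced}, and Theorem~\ref{th:signed} in Section~\ref{se:signed}.

\section{Signed graphs, push operations, and colorings}
\label{se:def}

For a graph $G$ and $X\subseteq V(G)$, we write $\delta_G(X)$ for the set of edges with exactly one end in $X$. An edge set is \emph{even} if it gives every vertex even degree. For a statement $P$, we let $[P]$ be $1$ if $P$ holds and $0$ otherwise. The unit vectors of $\Z_2^k$ are $e_1,\dots,e_k$, and their sum is $\one$.

A \emph{homomorphism} between oriented graphs is a map $h$ of the vertex sets such that $h(u)\to h(v)$ is an arc whenever $u\to v$ is an arc. Pushing all the vertices of a set $S$ reverses exactly the arcs of $\delta_G(S)$. The following observation goes back to Klostermeyer and MacGillivray.

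\begin{proposition}[\cite{KM}]
\label{pr:double}
If an oriented graph $G$ has a homomorphism $h$ to an oriented graph $D$ after a set $S$ is pushed, then $G$ has an oriented $2|V(D)|$-coloring.
\end{proposition}

\begin{proof}
Define an oriented graph on $V(D)\times\Z_2$ by taking, for every arc $a\to b$ of $D$ and every $s\in\Z_2$, the arcs $(a,s)\to(b,s)$ and $(b,s)\to(a,s+1)$. Then $v\mapsto(h(v),[v\in S])$ is a homomorphism from $G$ to this oriented graph.
\end{proof}

We write signs additively. Thus a \emph{signed graph} is a pair $(G,\sigma)$ with $\sigma:E(G)\to\Z_2$, and an edge is \emph{positive} if its sign is $0$ and \emph{negative} if its sign is $1$. To \emph{switch} at a vertex is to change the signs of the edges incident with it. The signed graph is \emph{balanced} if all its edges can be made positive by switching. Equivalently, there is a map $s:V(G)\to\Z_2$ with $\sigma(uv)=s(u)+s(v)$ for every edge $uv$. A \emph{sign-preserving homomorphism} is a map of the vertex sets that sends every edge to an edge of the same sign.

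\begin{definition}
\label{df:balanced}
Let $G$ be an oriented graph. A \emph{$\Z_2\times\Z_2^2$-coloring} of $G$ is a pair of maps $p:V(G)\to\Z_2$ and $c:V(G)\to\Z_2^2$ such that $(p(u),c(u))\ne(p(v),c(v))$ for every edge $uv$. An edge $uv$ is a \emph{cross edge} if $p(u)\neq p(v)$. A cross edge directed from $u$ to $v$ receives the sign
\begin{equation}
\label{eq:sign}
\sigma_{p,c}(uv)=p(u)+[c(u)=c(v)].
\end{equation}
The coloring is \emph{balanced} if the cross edges with these signs form a balanced signed graph.
\end{definition}

Put $V_i=p^{-1}(i)$ for $i=0,1$. By definition, $c$ is a proper coloring of both $G[V_0]$ and $G[V_1]$. Reversing a cross edge changes its sign, so pushing a vertex acts on $\sigma_{p,c}$ as a switch.

If $G$ is a plane graph, the differences of $(p,c)$ along the edges form a nowhere-zero $\Z_2\times\Z_2^2$-flow of the dual, and the cross edges are the support of its first coordinate. As in \cite{DLLLZZ}, being balanced is therefore a parity condition on this support.

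\section{Converting colorings of triangle-forests}
\label{se:convert}

A \emph{colored oriented graph} is an oriented graph together with a proper coloring of its vertices by the elements of $\Z_2^2$. A homomorphism between two of them is \emph{color-preserving} if each vertex has the same color as its image. We fix a linear order $<$ on $\Z_2^2$.

For a forest, one extra bit at each vertex is enough to record the orientation. This is the observation on which the bound of Raspaud and Sopena rests.

\begin{lemma}[cf.\ \cite{RS}]
\label{le:forest}
There is a colored oriented graph $K'$ on $8$ vertices to which every colored oriented forest has a color-preserving homomorphism.
\end{lemma}

\begin{proof}
Let $V(K')=\Z_2^2\times\Z_2$, where $(\gamma,w)$ has color $\gamma$. For $\gamma<\gamma'$, direct the edge between $(\gamma,w)$ and $(\gamma',w')$ away from $(\gamma,w)$ if $w=w'$, and towards it otherwise. Every vertex has an in-neighbor and an out-neighbor of each of the other three colors. So a forest can be mapped one vertex at a time, starting from a root in each component.
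\end{proof}

Triangles call for a second bit, but only in three of the four colors.

\begin{theorem}
\label{th:14}
There is a colored oriented graph $K$ on $14$ vertices to which every colored oriented triangle-forest has a color-preserving homomorphism.
\end{theorem}

For antisymmetric flows we need a version inside a group, which turns a coloring modulo $2$ into a coloring modulo $4$. Let
\[
Q=\{(1,0),(1,2),(0,1),(2,3),(1,1),(3,1)\}\subseteq\Z_4^2 .
\]
Since $-Q=\{(3,0),(3,2),(0,3),(2,1),(3,3),(1,3)\}$, we have $Q\cap(-Q)=\emptyset$.

\begin{lemma}
\label{le:mod4}
Let $F$ be a colored oriented triangle-forest with coloring $c$. Then there is a map $\beta:V(F)\to\Z_4^2$ such that $\beta\equiv c\pmod 2$ and $\beta(v)-\beta(u)\in Q$ for every arc $u\to v$.
\end{lemma}

The proofs of Theorem~\ref{th:14} and Lemma~\ref{le:mod4} are given in Section~\ref{se:proof-convert}.

\begin{remark}
The number $14$ in Theorem~\ref{th:14} is best possible. Any suitable $K$ has at least two vertices of each color, because it must receive both orientations of an edge. Suppose that two colors $\gamma$ and $\gamma'$ each appear on at most three vertices of $K$. Take eight triangles that share a vertex $r$ of a third color and are otherwise disjoint, with their other two vertices colored $\gamma$ and $\gamma'$. Orient them in all eight possible ways. The image of $r$ has at most one in-neighbor or at most one out-neighbor of color $\gamma$, and likewise for $\gamma'$. Hence two triangles that differ only in the direction of the edge opposite $r$ have the same image, which is impossible. Therefore $|V(K)|\ge 2+4+4+4$.
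\end{remark}

\section{Proof of the $56$-color theorem}
\label{se:main}

By Proposition~\ref{pr:double}, Theorem~\ref{th:56} follows from Theorem~\ref{th:28}.

\begin{proof}[\bf Proof of Theorem~\ref{th:28}]
Let $K_0$ and $K_1$ be disjoint copies of the colored oriented graph $K$ of Theorem~\ref{th:14}. Form $D$ from $K_0\cup K_1$ by joining every $a\in V(K_0)$ to every $b\in V(K_1)$, using the arc $a\to b$ if the colors of $a$ and $b$ are different and the arc $b\to a$ if they are equal. Then $D$ is an oriented graph on $28$ vertices.

Let $G$ be an oriented planar graph, and let $(p,c)$ be given by Theorem~\ref{th:balanced}. Since $(p,c)$ is balanced, we can push a set of vertices so that in the resulting oriented graph $G'$ every cross edge is positive. By (\ref{eq:sign}), this means that
\begin{equation}
\label{eq:cross}
\text{a cross edge $uv$ of $G'$ has its tail in $V_0$ if and only if $c(u)\ne c(v)$.}
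\end{equation}

For $i=0,1$, the graph $G'[V_i]$ with the coloring $c$ is a colored oriented triangle-forest. By Theorem~\ref{th:14}, it has a color-preserving homomorphism $h_i$ to $K_i$. Let $h=h_0\cup h_1$. Then $h$ respects the arcs inside $V_0$ and inside $V_1$. Since $h$ preserves colors, it also respects the cross edges, by (\ref{eq:cross}) and the definition of $D$. Thus $h$ is a homomorphism from $G'$ to $D$.

If $G$ is triangle-free, then $G'[V_0]$ and $G'[V_1]$ are forests. The same argument then applies with the graph $K'$ of Lemma~\ref{le:forest} in place of $K$, and it gives a target $D'$ on $16$ vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:asf}]
In $\Z_4^3=\Z_4\times\Z_4^2$, let
\[
B=\bigl(\{0,2\}\times Q\bigr)\ \cup\ \bigl(\{1\}\times(\Z_4^2\setminus 2\Z_4^2)\bigr)\ \cup\ \bigl(\{3\}\times 2\Z_4^2\bigr).
\]
Negation fixes $0$ and $2$, exchanges $1$ and $3$, and preserves $2\Z_4^2$. Since $Q\cap(-Q)=\emptyset$, it follows that $B\cap(-B)=\emptyset$.

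We first show that every oriented planar graph $G$ has a map $\phi:V(G)\to\Z_4^3$ such that
\begin{equation}
\label{eq:tension}
\phi(v)-\phi(u)\in B\quad\text{for every arc }u\to v.
\end{equation}
Take $(p,c)$ from Theorem~\ref{th:balanced}, and choose $s:V(G)\to\Z_2$ with $\sigma_{p,c}(uv)=s(u)+s(v)$ for every cross edge. Regard the values of $p$ and $s$ as the integers $0$ and $1$, and put $\alpha=p+2s\pmod 4$. Define $\beta:V(G)\to\Z_4^2$ by applying Lemma~\ref{le:mod4} to $G[V_0]$ and to $G[V_1]$. Let $\phi=(\alpha,\beta)$.

Consider an arc $u\to v$. If it is not a cross edge, then $\phi(v)-\phi(u)\in\{0,2\}\times Q$. If it is a cross edge, then $p(v)-p(u)=1-2p(u)$, and (\ref{eq:sign}) gives
\[
\alpha(v)-\alpha(u)\equiv 1-2p(u)+2\sigma_{p,c}(uv)\equiv 1+2[c(u)=c(v)]\pmod 4 .
\]
Moreover, $\beta(v)-\beta(u)\in 2\Z_4^2$ if and only if $c(u)=c(v)$. This proves (\ref{eq:tension}).

Now let $H$ be a plane digraph with no cut-edge and no directed $2$-edge-cut. We may assume that $H$ is connected. Its directed dual has no loop and no directed circuit of length two. Keeping one arc from each class of parallel arcs of the dual, we get an oriented planar graph $G$. Choose $\phi$ as in (\ref{eq:tension}), and give an arc of $H$ the value $\phi(v)-\phi(u)$, where $u\to v$ is its dual arc. Taken with the appropriate signs, these differences sum to zero around every face of the dual, so they form a flow on $H$. All its values lie in $B$, and hence it is antisymmetric.
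\end{proof}

\section{Proofs of Theorem~\ref{th:14} and Lemma~\ref{le:mod4}}
\label{se:proof-convert}

Both proofs remove a vertex and then extend a solution over it. The next lemma provides the vertex.

\begin{lemma}
\label{le:remove}
Let $F$ be a nonempty triangle-forest with a proper coloring $c:V(F)\to\Z_2^2$. Then $F$ has a vertex $v$ such that one of the following holds.
\begin{itemize}
\item[\rm (1)] $v$ has at most one neighbor.
\item[\rm (2)] $v$ has exactly two neighbors, these have distinct colors, and $c(v)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
A $2$-connected simple graph on at least four vertices has a circuit of length at least four. So every block of $F$ is a vertex, an edge or a triangle. Take a block that contains at most one cut-vertex of $F$. If it is a vertex or an edge, then it contains a vertex as in (1). If it is a triangle, then two of its vertices have degree two in $F$. One of these two has a nonzero color, and it satisfies (2).
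\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:14}]
Let $W_0=\Z_2$, and let $W_\gamma=\Z_2^2$ for each of the three nonzero $\gamma\in\Z_2^2$. For distinct $\gamma,\gamma'\in\Z_2^2$, define a linear map $\lambda_{\gamma,\gamma'}:W_\gamma\to\Z_2$ by
\[
\lambda_{\gamma,\gamma'}(w)=
\begin{cases}
w & \text{if }\gamma=0,\\
(\gamma+\gamma')\cdot w & \text{if }\gamma\ne0,
\end{cases}
\]
where the dot denotes the standard inner product on $\Z_2^2$. These maps have two properties.

\medskip\noindent
{\it (i) Every $\lambda_{\gamma,\gamma'}$ is surjective.}

\medskip\noindent
{\it (ii) If $\gamma\neq0$ and $\gamma,\gamma',\gamma''$ are distinct, then $(\lambda_{\gamma,\gamma'},\lambda_{\gamma,\gamma''}):W_\gamma\to\Z_2^2$ is surjective.}

\medskip\noindent
Statement (i) holds because $\gamma+\gamma'\ne0$. Statement (ii) holds because the distinct nonzero vectors $\gamma+\gamma'$ and $\gamma+\gamma''$ form a basis of $\Z_2^2$.

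The vertices of $K$ are the $14$ pairs $(\gamma,w)$ with $\gamma\in\Z_2^2$ and $w\in W_\gamma$, and $(\gamma,w)$ has color $\gamma$. For $\gamma<\gamma'$, we join $(\gamma,w)$ and $(\gamma',w')$ by one arc. It is directed away from $(\gamma,w)$ if
\[
\lambda_{\gamma,\gamma'}(w)+\lambda_{\gamma',\gamma}(w')=0,
\]
and towards $(\gamma,w)$ otherwise.

Let $F$ be a colored oriented triangle-forest with coloring $c$. We find a color-preserving homomorphism from $F$ to $K$ by induction on $|V(F)|$. Choose $v$ as in Lemma~\ref{le:remove}, and map $F-v$ to $K$. We look for an image $(c(v),w)$ of $v$. For a neighbor $u$ of $v$, the edge $uv$ is mapped to an arc with the correct direction if and only if $\lambda_{c(v),c(u)}(w)$ takes one specified value. This value is determined by the image of $u$ and the direction of $uv$. In case (1) of Lemma~\ref{le:remove} there is at most one such requirement, and it can be met by (i). In case (2) there are two, and they can be met together by (ii).
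\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{le:mod4}]
For nonzero $\gamma\in\Z_2^2$, let $Q_\gamma$ consist of the two elements of $Q$ that are congruent to $\gamma$ modulo $2$. Each of $Q_\gamma$ and $-Q_\gamma$ is a coset of the subgroup $L_\gamma$, where
\[
L_{(1,0)}=\langle(0,2)\rangle,\qquad L_{(0,1)}=\langle(2,2)\rangle,\qquad L_{(1,1)}=\langle(2,0)\rangle .
\]
These are the three subgroups of order two in $2\Z_4^2\cong\Z_2^2$.

We use induction on $|V(F)|$. Choose $v$ as in Lemma~\ref{le:remove}, and define $\beta$ on $F-v$. The elements of $\Z_4^2$ congruent to $c(v)$ modulo $2$ form a coset $P$ of $2\Z_4^2$. Let $u$ be a neighbor of $v$, and put $\gamma=c(u)+c(v)$. The edge $uv$ requires $\beta(v)$ to lie in $\beta(u)+Q_\gamma$ or in $\beta(u)-Q_\gamma$, according to its direction. In either case this is a coset of $L_\gamma$ contained in $P$. If $v$ has at most one neighbor, we are done. If $v$ has two neighbors, their colors are distinct, so we obtain cosets of two different subgroups $L_\gamma$. These are nonparallel lines of the affine plane $P$, and we let $\beta(v)$ be their common point.
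\end{proof}

\section{Proof of Theorem~\ref{th:balanced}}
\label{se:proof-balanced}

There are two steps. We first recall how a packing of $T$-joins labels the vertices of a signed bipartite plane graph (Lemma~\ref{le:label}). We then show that in a planar graph \emph{every} choice of the first coordinate $p$ can be completed to a balanced coloring (Lemma~\ref{le:complete}).

\subsection{Packing signatures}

Let $H$ be a graph, possibly with loops and parallel edges, and let $T\subseteq V(H)$ have even size. A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$. A \emph{$T$-cut} is a set $\delta_H(X)$ with $|X\cap T|$ odd.

The case $k=4$ of the following theorem is due to Guenin, and the case $k=6$ to Dvo\v{r}\'ak, Kawarabayashi and Kr\'al'. Both are stated in \cite{DKK}. The case $k=6$ is needed only for Theorem~\ref{th:signed}.

\begin{theorem}[\cite{Guenin,DKK}]
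\label{th:joins}
Let $k\in\{4,6\}$, let $H$ be a planar graph, and let $T\subseteq V(H)$ have even size. If every $T$-cut has even size and contains at least $k$ edges, then $H$ has $k$ pairwise disjoint $T$-joins.
\end{theorem}

The next lemma is a result of Naserasr, Rollov\'a and Sopena, who state it as a homomorphism to a signed projective cube. We include the short derivation of the form that we use.

\begin{lemma}[\cite{NRS13}]
\label{le:label}
Let $k\in\{4,6\}$, and let $(G,\sigma)$ be a signed bipartite planar graph with no circuit of length less than $k$. Then there is a map $x:V(G)\to\Z_2^k$ such that for every edge $uv$,
\begin{equation}
\label{eq:label}
x(u)+x(v)=e_i+\sigma(uv)\one\quad\text{for some }i\in\{1,\dots,k\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $G$ is a connected plane graph. Let $H$ be its dual, and identify $E(H)$ with $E(G)$. The edge-cuts of either graph are the even edge sets of the other. Let $N$ be the set of negative edges, and let $T$ be the set of vertices of $H$ that have odd degree in $N$. Then $N$ is a $T$-join of $H$.

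A $T$-cut of $H$ contains an odd number of edges of $N$, so it is nonempty. It is also an edge-disjoint union of circuits of $G$. Hence its size is even and at least $k$. By Theorem~\ref{th:joins}, $H$ has pairwise disjoint $T$-joins $J_1,\dots,J_k$.

Since $G$ is bipartite, $E(H)$ is an even edge set of $H$. Since $k$ is even, so is $J_1\cup\dots\cup J_k$. The remaining edges therefore form an even set, and after adding them to $J_1$ we may assume that $J_1,\dots,J_k$ partition $E(H)$.

For each $j$, the symmetric difference of $J_j$ and $N$ is an even edge set of $H$, and so it equals $\delta_G(X_j)$ for some $X_j\subseteq V(G)$. Put $x_j(v)=[v\in X_j]$ and $x=(x_1,\dots,x_k)$. For an edge $uv\in J_i$ we get $x_j(u)+x_j(v)=[j=i]+\sigma(uv)$ for every $j$, which is (\ref{eq:label}).
\end{proof}

\subsection{Balanced colorings}

The proof of the next lemma replaces edges by circuits of length four with one negative edge. This replacement is used in \cite{NRS15} to express proper coloring as a homomorphism problem for signed graphs. Here we apply it only to the edges inside $V_0$ and $V_1$, while the cross edges stay in place and carry the orientation.

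\begin{lemma}
\label{le:complete}
Let $G$ be an oriented planar graph, and let $p:V(G)\to\Z_2$ be any map. Then there is a map $c:V(G)\to\Z_2^2$ such that $(p,c)$ is a balanced $\Z_2\times\Z_2^2$-coloring of $G$.
\end{lemma}

\begin{proof}
We construct a signed graph $(G^*,\sigma)$ from $G$. Each cross edge is kept, and if it is directed from $u$ to $v$, then it receives the sign $\sigma(uv)=p(u)$. Each edge $uv$ with $p(u)=p(v)$ is replaced by two paths $uyv$ and $uzv$, where $y$ and $z$ are new vertices. The edge $zv$ is negative, and the other three new edges are positive.

The graph $G^*$ is planar and simple. If we put $p(y)=p(z)=p(u)+1$ for the new vertices, then $p$ is a proper $2$-coloring of $G^*$. Thus Lemma~\ref{le:label} applies with $k=4$. Let $x:V(G^*)\to\Z_2^4$ be the map that it gives.

Let $\pi:\Z_2^4\to\Z_2^2$ be the linear map with
\[
\pi(e_1)=(1,1),\quad \pi(e_2)=(1,0),\quad \pi(e_3)=(0,1),\quad \pi(e_4)=(0,0).
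\]
Note that $\pi(\one)=0$. For $v\in V(G^*)$, put $c(v)=\pi(x(v))$ and $s(v)=x_4(v)$. If $uv$ is an edge of $G^*$ and $i$ is as in (\ref{eq:label}), then
\[
c(u)+c(v)=\pi(e_i)\qquad\text{and}\qquad s(u)+s(v)=[i=4]+\sigma(uv).
\]
The first equation shows that $c(u)=c(v)$ if and only if $i=4$. Consequently,
\begin{equation}
\label{eq:key}
\sigma(uv)+[c(u)=c(v)]=s(u)+s(v)\quad\text{for every edge $uv$ of $G^*$.}
\end{equation}
We now check the two required properties of the restriction of $(p,c)$ to $V(G)$.

\medskip\noindent
{\bf I.} $(p,c)$ is a $\Z_2\times\Z_2^2$-coloring of $G$.

Suppose that $G$ has an edge $uv$ with $p(u)=p(v)$ and $c(u)=c(v)$. Let $uyv$ and $uzv$ be the paths that replace it. Add the equations (\ref{eq:key}) for the four edges $uy$, $yv$, $uz$ and $zv$. The right sides sum to $0$. On the left, $[c(u)=c(y)]$ cancels $[c(y)=c(v)]$, and $[c(u)=c(z)]$ cancels $[c(z)=c(v)]$. What remains is the sum of the four signs, which is $1$. This is a contradiction.

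\medskip\noindent
{\bf II.} $(p,c)$ is balanced.

For a cross edge directed from $u$ to $v$, the left side of (\ref{eq:key}) is $p(u)+[c(u)=c(v)]=\sigma_{p,c}(uv)$. Hence $\sigma_{p,c}(uv)=s(u)+s(v)$ for every cross edge.
\end{proof}

It remains to choose $p$. The following theorem was proved by Thomassen, and was found again by Knauer, Rambaud and Ueckerdt, who state it in this form.

\begin{theorem}[\cite{Thomassen,KRU}]
\label{th:partition}
The vertex set of every simple planar graph can be partitioned into two sets, each of which induces a triangle-forest.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{th:balanced}]
Let $V_0,V_1$ be a partition given by Theorem~\ref{th:partition}, let $p$ take the value $i$ on $V_i$, and apply Lemma~\ref{le:complete}.
\end{proof}

\section{Proof of Theorem~\ref{th:signed}}
\label{se:signed}

A sign, unlike a direction, is symmetric in the two ends of an edge. For this reason no partition is needed here, and we can replace every edge by a circuit.

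Let $\Sigma$ be the signed graph whose vertices are the $32$ vectors of even weight in $\Z_2^6$. Two vectors are joined by a positive edge if their Hamming distance is $2$, and by a negative edge if it is $4$. Let $\Sigma_0$ be the signed subgraph induced by the $16$ vectors whose last coordinate is $0$.

Let $(G,\sigma)$ be a simple signed planar graph, which we may assume to be connected. Replace each edge $uv$ by two internally disjoint paths from $u$ to $v$, of lengths $2$ and $4$. Choose their signs so that they sum to $\sigma(uv)$ on the short path and to $\sigma(uv)+1$ on the long path. The resulting graph is planar and bipartite. Each of its circuits either consists of the two paths that replace one edge, or uses paths that replace at least three different edges. So every circuit has length at least $6$, and Lemma~\ref{le:label} with $k=6$ gives a map $x$ into $\Z_2^6$.

Let $uv$ be an edge of $G$. Adding (\ref{eq:label}) along each of the two paths, we obtain
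\[
x(u)+x(v)=e_{i_1}+e_{i_2}+\sigma(uv)\one=e_{i_3}+e_{i_4}+e_{i_5}+e_{i_6}+(\sigma(uv)+1)\one
\]
for some indices $i_1,\dots,i_6$. Hence $e_{i_1}+\dots+e_{i_6}=\one$, and so these six indices are distinct. In particular $i_1\neq i_2$. It follows that the distance between $x(u)$ and $x(v)$ is $2$ if $uv$ is positive and $4$ if $uv$ is negative.

Since $G$ is connected, the weights of the vectors $x(v)$ with $v\in V(G)$ all have the same parity. After adding a constant vector to $x$, we may assume that they are even. Then $x$ is a sign-preserving homomorphism from $(G,\sigma)$ to $\Sigma$.

Finally, replacing $x(v)$ by $x(v)+\one$ exchanges the distances $2$ and $4$ on the edges incident with $v$, which corresponds to a switch at $v$. Do this at every vertex with $x_6(v)=1$. The result is a sign-preserving homomorphism from a switching of $(G,\sigma)$ to $\Sigma_0$. This proves Theorem~\ref{th:signed}. \hfill$\Box$

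\end{document}
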